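# A short proof of conditional decoupling for random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves and Popov proved that random interlacements in a ball or smoothed cube, conditioned on a typical distant configuration, lie between unconditioned interlacements at slightly different levels, up to a small error. We give a short proof that uses no soft local times and no boundary estimates for random walk. It treats all convex sets at once and gives a smaller error. The main observation is that two extra random walks barely change the law of the relevant data, even when they start far apart. A separate final section improves the exponential rate to that of the unconditional inequality of Popov and Teixeira.

## 1. Results

Let $\mathcal I^u$ be the interlacement set at level $u>0$ on $\mathbb Z^d$, $d\ge3$ [S]. Given a finite set $A_1$ and a distant set $A_3$, write
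$$I^v=\mathcal I^v\cap A_1,\qquad O=\mathcal I^u\cap A_3 .$$
Distances are Euclidean. Positive constants $c,C$ depend only on $d$ and, in statements that assume $r\asymp s^b$, on the constants in that relation.

### Known results

**Theorem A** (Alves–Popov [AP, Theorem 2.1]). *Let $A_1$ be the ball $\{x\in\mathbb Z^d:|x|<r\}$, or the smoothed cube formed by the sites within distance $s$ of a discrete cube of side $r-s$. Let $A_3\subset\{x:\operatorname{dist}(x,A_1)>2s\}$ have finite boundary. Suppose that $r\asymp s^b$ with $b\ge1$, and that $a>0$, where*
$$a=2d-2-db\ \ \text{(ball)},\qquad a=4d-4-(3d-2)b\ \ \text{(cube)}.$$
*Let $0<\varepsilon<1/4$ and $Q=\varepsilon^2us^a$. For large $s$ there is a measurable set $\mathcal G$ with $\mathbb P(O\in\mathcal G)\ge1-e^{-cQ}$ such that, on $\{O\in\mathcal G\}$, every increasing $f$ with $|f|\le M$ satisfies*
$$\mathbb Ef(I^{(1-\varepsilon)u})-CMe^{-cQ}\le\mathbb E[f(I^u)\mid O]\le\mathbb Ef(I^{(1+\varepsilon)u})+CMe^{-cQ}.$$

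The proof in [AP] absorbs a factor $r^{2(d-1)}$ into the exponential, so its threshold for $s$ depends on $u$ and $\varepsilon$. It conditions on the endpoints of all excursions and proves concentration for the resulting soft local times. This requires a long appendix of boundary estimates, carried out separately for balls and cubes. I know of no other proof.

For *unconditional* decoupling, Popov and Teixeira [PT] obtained the error $C(r+s)^d\exp(-c\varepsilon^2us^{d-2})$. Drewitz, Prévost and Rodriguez [DPR] later used the Harnack inequality to bypass the entrance estimates of [PT], still within the soft local time method. Alves and Popov note that their conditional error is much worse than the unconditional one, and suggest that it can be improved.

### What is new

Fix a version of the conditional law of $I^u$ given $O$. Let $R=R(O)\in[0,1]$ be the least number such that
$$\mathbb Ef(I^{(1-\varepsilon)u})-R\le\mathbb E[f(I^u)\mid O]\le\mathbb Ef(I^{(1+\varepsilon)u})+R\tag{1}$$
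for all increasing $f$ with values in $[0,1]$.

**Theorem 1.** *Let $A_1\subset\mathbb Z^d$ be nonempty with diameter at most $r$, and let $10\sqrt d\le s\le r$. Let $A_3$ be any set of sites at distance more than $s$ from the convex hull of $A_1$. For all $u>0$ and $0<\varepsilon\le1/2$,*
$$\mathbb ER\le C|A_1|\exp\big(-c\,\varepsilon^2u\,s^{d-2}(s/r)^2\big).$$

Where Theorem 1 has $(s/r)^2$, Theorem A has $(s/r)^d$ for balls and $(s/r)^{3d-2}$ for cubes. Sections 2–4 contain the complete proofs of Theorems 1 and A. Section 5, which is not needed for them, removes this factor altogether.

**Theorem 2.** *Under the same assumptions, $\mathbb ER\le C(r/s)^{d+1}\exp(-c\,\varepsilon^2us^{d-2})$.*

### The idea

We gradually replace the excursions that visit $A_1$ by an independent Poisson soup of excursions. Deleting an excursion from a trajectory leaves two loose ends, which are independent, unconditioned random walks. So it suffices to show that adding two walks to the interlacements is almost invisible.

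If the walks start close together, they look like one more trajectory. If they start far apart, we add a close pair next to one of them, re-pair the three walks, and remove a close pair. This moves one starting point a short distance, and we repeat.

The interpolation is the one behind Stein's method for Poisson processes [B, DV]. Comparison with a soup of excursions goes back to [PT]. The near-invisibility of an added trajectory, in total variation, is used for zero–one laws in [Co]. Our chaining of multiplicative bounds resembles the group privacy argument of [DR]. The new step is the re-pairing in Lemma 2.

## 2. Setup

### Standard facts

Let $B(x,\ell)$ be the closed lattice ball and $G$ the Green function of simple random walk. We use two estimates from [L, Theorems 1.5.4 and 1.7.2]:

* $G(x,y)\le C(1+|x-y|)^{2-d}$.
* (Harnack) If $h\ge0$ is harmonic in $B(x,2\ell)$, then $\max_{B(x,\ell)}h\le C\min_{B(x,\ell)}h$.

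The set $\mathcal I^u$ is the trace of a Poisson process $\omega$ of doubly infinite trajectories modulo time shift, with intensity $u\nu$. Let $X^x$ be a two-sided simple random walk with $X^x_0=x$, independent of $\omega$. Under $\nu$, the trajectories that visit $x$, rooted at their first visit, have measure $\mathbb P(X^x\in\cdot\,;\ X^x_i\ne x\text{ for all }i<0)$ [S, Theorem 1.1].

A loop has the same probability as its reversal. Rooting at the $(j+1)$st visit therefore gives the law of $X^x$ restricted to having exactly $j$ visits to $x$ at negative times. Summing over $j$ and $x$ and applying the Mecke formula [LP, Theorem 4.1], we obtain, for $\Phi\ge0$,
$$\mathbb E\sum_{w\in\omega}\sum_{i\in\mathbb Z}\Phi(w_{i+\cdot},\ \omega\setminus w)=u\sum_{x}\mathbb E\,\Phi(X^x,\omega).\tag{2}$$

### Geometry

Let $\rho$ be the distance to the convex hull of $A_1$; this is a convex function. Put $\ell=s/5$ and
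$$K=\{x\in\mathbb Z^d:\rho(x)\le2\ell\},\qquad S=\{x\in\mathbb Z^d:2\ell<\rho(x)\le3\ell\}.$$
For $x\in S$, the ball $B(x,2\ell)$ misses $A_1\cup A_3$. Also, at least half of $B(x,\ell)$ lies outside $K$, because $x+h$ and $x-h$ cannot both belong to $K$.

Any $x,y\in S$ are joined by a *chain*
$$x=x_0,x_1,\dots,x_k=y\ \text{ in }S,\qquad|x_{i+1}-x_i|\le\ell,\qquad1\le k\le Cr/s.$$
Indeed, $x$ and $y$ lie within $\ell/2$ of the surface $\Sigma=\{\rho=5\ell/2\}\subset\mathbb R^d$. Nearest-point projection onto the convex body $\{\rho\le5\ell/2\}$ is 1-Lipschitz and maps an enclosing sphere of radius $2r$ onto $\Sigma$. So any two points of $\Sigma$ are joined in $\Sigma$ by a curve of length at most $2\pi r$. Take points at spacing $\ell/2$ along the curve and round them to $\mathbb Z^d$, which moves each by at most $\sqrt d/2\le\ell/4$.

### Records

Let $w$ be a finite, one-sided or two-sided path that spends finite time in $K$. Each maximal segment of $w$ in $K$ leaves a trace on $A_1$. Let $\xi(w)$ be the multiset of the nonempty traces. The *record* of $w$ is
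$$D(w)=\big(\xi(w),\ \operatorname{range}(w)\cap A_3\big).$$
We add records by adding the multisets and taking the union of the sets. Three properties are immediate:

* $D$ is unchanged by time reversal.
* $D$ is additive when a path is cut at a site outside $K$.
* $D$ is unchanged by deleting an initial segment that misses $A_1\cup A_3$.

Let $P_u$ be the law of $D(\omega)=\sum_{w\in\omega}D(w)=(\xi,O)$. The union of the entries of $\xi$ is $I^u$. Let $T_x$ be the law of the record of a one-sided walk from $x$.

We write convolution of measures on records as a product, which is commutative, and we write $\mu[F]=\int F\,d\mu$. Thus $T_xT_yP_u$ describes the interlacements together with two extra independent walks from $x$ and $y$.

## 3. Two extra walks are almost invisible

**Lemma 1.** *Let $x\in S$ and $x'\in B(x,\ell)$. There is a random variable $N=N(\omega)\ge0$ such that*
$$T_xT_{x'}P_u[F]=\mathbb E\big[N\,F(D(\omega))\big]$$
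*for all bounded measurable $F$. With $n=c_0us^{d-2}$ for a suitable $c_0=c_0(d)>0$, it satisfies*
$$\mathbb Ee^{t(N-1)}\le e^{2t^2/n}\qquad(|t|\le n/2).\tag{3}$$

*Proof.* Put $B=B(x,2\ell)$ and $V=B(x,\ell)\setminus K$, so that $|V|\ge c\ell^d$. Let $H_y$ be the exit distribution from $B$ of a walk started at $y\in B$. The part of the walk before its exit does not affect its record, so
$$T_y=\sum_zH_y(z)\,T_z.\tag{4}$$
If $w_i\in V$, let $z_i^-$ and $z_i^+$ be the first sites outside $B$ met by following $w$ backwards and forwards from time $i$. Define
$$\phi(w)=\frac1{|V|}\sum_{i:\,w_i\in V}\frac{H_x(z_i^-)}{H_{w_i}(z_i^-)}\,\frac{H_{x'}(z_i^+)}{H_{w_i}(z_i^+)},\qquad N=\frac1u\sum_{w\in\omega}\phi(w).$$

Apply (2) to $\mathbb E[NF(D(\omega))]$. It adds to $\omega$ a two-sided walk from a uniform site of $V$. That site is outside $K$, so the record of this walk is the sum of the records of its two independent halves. The weights in $\phi$ change their exit distributions to $H_x$ and $H_{x'}$. By (4), this proves the identity. Taking $F=1$ gives $\int\phi\,d\nu=1$.

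By Harnack, $\phi(w)\le C|V|^{-1}\#\{i:w_i\in V\}$. We bound its moments by Kac's argument: order the visit times, then use (2) and the Markov property. Since $\sum_{z\in V}G(y,z)\le C\ell^2$ for $y\in V$, we get, for $j\ge2$,
$$\int\phi^j\,d\nu\le\frac{C^j\,j!}{|V|^j}\sum_{y_1,\dots,y_j\in V}G(y_1,y_2)\cdots G(y_{j-1},y_j)\le j!\,(c_0s^{d-2})^{1-j}.$$
The exponential formula for Poisson processes now gives
$$\log\mathbb Ee^{t(N-1)}=u\sum_{j\ge2}\frac{(t/u)^j}{j!}\int\phi^j\,d\nu\le\sum_{j\ge2}\frac{|t|^j}{n^{j-1}}\le\frac{2t^2}n.\qquad\square$$

**Lemma 2.** *For all $x,y\in S$, all $0<\delta\le1/2$ and all bounded measurable $F\ge0$,*
$$\big|T_xT_yP_u[F]-P_u[F]\big|\le\delta P_u[F]+\eta\sup F,\qquad\text{where }\ \eta=2\exp(-c\,\delta^2us^d/r^2).$$

*Proof.* Take a chain $x=x_0,\dots,x_k=y$. Put $\alpha=\delta/(12k)$ and $L=\alpha^2n/9$, so that $L\ge c\delta^2us^d/r^2$. Call $F$ *flat* if $0<\sup F\le e^L\inf F$. Write $\mu\approx\mu'$ if $|\log(\mu[F]/\mu'[F])|\le2\alpha$ for all flat $F$.

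*Close pairs.* Let $z,z'\in S$ with $|z-z'|\le\ell$, and let $F$ be flat. By Lemma 1, the ratio $\theta=T_zT_{z'}P_u[F]/P_u[F]$ is the mean of $N$ under the probability measure with density $F(D(\omega))/P_u[F]\le e^L$. Jensen's inequality and (3) give
$$t(\theta-1)\le L+2t^2/n\qquad(|t|\le n/2).$$
Taking $t=\pm\alpha n/3$ yields $|\theta-1|\le\alpha$, so $T_zT_{z'}P_u\approx P_u$. An average of translates of a flat function is flat. Hence, for every probability measure $\mu$ on records,
$$\mu\,T_zT_{z'}P_u\approx\mu P_u.$$

*Re-pairing.* We have $P_u\approx T_xT_{x_0}P_u$. For each $i<k$, add one close pair and remove another:
$$T_xT_{x_i}P_u\ \approx\ T_xT_{x_i}\,(T_{x_i}T_{x_{i+1}})\,P_u\ =\ T_xT_{x_{i+1}}\,(T_{x_i}T_{x_i})\,P_u\ \approx\ T_xT_{x_{i+1}}P_u.$$
These $2k+1$ comparisons have total logarithmic error at most $6k\alpha=\delta/2$. So $|T_xT_yP_u[F]-P_u[F]|\le\delta P_u[F]$ for flat $F$.

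For a general nonzero $F\ge0$, apply this to the flat function $F+(\sup F)/(e^L-1)$. This proves the claim with $1/(e^L-1)$ in place of $\eta$. The claim is trivial with $1$ in place of $\eta$, and $\min\{1,1/(e^L-1)\}\le2e^{-L}$. $\square$

## 4. Proofs of Theorems 1 and A

An *excursion* is a finite nearest-neighbour path $\gamma$ that visits $A_1$, has its endpoints $\gamma^-,\gamma^+$ outside $K$, and otherwise stays in $K$. Its endpoints lie in $S$, and it misses $A_3$. Let $\bar\gamma$ be its trace on $A_1$, and let $p(\gamma)=(2d)^{-\text{length}(\gamma)}$. Then $\sum_\gamma p(\gamma)\le|S|<\infty$.

Let $J^v$ be the trace on $A_1$ of a Poisson process of excursions with intensity $vp$, **independent of $\omega$**.

**Proposition 3.** *Let $f(I,O)\in[0,1]$ be measurable and increasing in $I\subset A_1$. With $\delta,\eta$ as in Lemma 2 and $\Delta=2\eta|A_1|$,*
$$\mathbb Ef(J^{(1-\delta)u},O)-\Delta\le\mathbb Ef(I^u,O)\le\mathbb Ef(J^{(1+\delta)u},O)+\Delta.$$

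*Proof.* Let $v=(1\pm\delta)u$ and $t\in[0,1]$. Given a record $(\xi,O)$, keep each entry of $\xi$ independently with probability $t$. Let $I_t$ be the union of the kept entries and $J^{(1-t)v}$. Holding the record fixed, define
$$F_{t,\gamma}(\xi,O)=\mathbb E\big[f(I_t\cup\bar\gamma,O)-f(I_t,O)\big].$$
Then $0\le F_{t,\gamma}\le\mathbb P(\bar\gamma\not\subset J^{(1-t)v})$.

Now take $(\xi,O)=D(\omega)$ and put $\psi(t)=\mathbb Ef(I_t,O)$. Thus $\psi(0)=\mathbb Ef(J^v,O)$ and $\psi(1)=\mathbb Ef(I^u,O)$. Differentiating in the Bernoulli and Poisson parameters (Russo's formula) gives
$$\psi'(t)=\mathbb E\sum_{\gamma\text{ in }\omega}F_{t,\gamma}(\xi-\bar\gamma,O)-v\sum_\gamma p(\gamma)P_u[F_{t,\gamma}].$$
The first sum runs over all occurrences of excursions in $\omega$. Their expected number is $u\sum_\gamma p(\gamma)<\infty$ by (2), which justifies differentiating under the expectation.

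Apply (2) at the start of each occurrence. The walk $X^{\gamma^-}$ follows $\gamma$ with probability $p(\gamma)$. Its parts before and after $\gamma$ are then independent walks from $\gamma^-$ and $\gamma^+$. Since records are additive,
$$\psi'(t)=\sum_\gamma p(\gamma)\Big(u\,T_{\gamma^-}T_{\gamma^+}P_u[F_{t,\gamma}]-v\,P_u[F_{t,\gamma}]\Big).\tag{5}$$
By Lemma 2, with the same sign as in $v$,
$$\pm\psi'(t)\le u\eta\sum_\gamma p(\gamma)\,\mathbb E\big|\bar\gamma\setminus J^{(1-t)v}\big|=-\frac{u\eta}v\,\frac d{dt}\mathbb E\big|J^{(1-t)v}\big|.$$
Integrating gives $\pm(\psi(1)-\psi(0))\le2\eta|A_1|$. $\square$

**Proof of Theorem 1.** Take $\delta=\varepsilon/3$, so that
$$1+\delta\le(1-\delta)(1+\varepsilon),\qquad(1+\delta)(1-\varepsilon)\le1-\delta.$$
Let $\Delta$ be the largest of the errors in Proposition 3 at the levels $u$ and $(1\pm\varepsilon)u$.

For each value $o$ of $O$, choose an increasing family $E_o$ of subsets of $A_1$ that maximizes
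$$\mathbb P(I^u\in E\mid O=o)-\mathbb P(I^{(1+\varepsilon)u}\in E),$$
and call the maximum $R_+(o)\ge0$. There are finitely many families, so the choice can be made measurably.

Apply Proposition 3 first to $f(I,O)=\mathbf 1\{I\in E_O\}$, and then at level $(1+\varepsilon)u$ to each fixed $E_o$. With $\tilde I$ a copy of $I^{(1+\varepsilon)u}$ independent of $O$, this gives
$$\mathbb P(I^u\in E_O)\le\mathbb P(J^{(1+\delta)u}\in E_O)+\Delta\le\mathbb P(\tilde I\in E_O)+2\Delta.$$
Hence $\mathbb ER_+\le2\Delta$. Symmetrically, the maximum $R_-$ of $\mathbb P(I^{(1-\varepsilon)u}\in E)-\mathbb P(I^u\in E\mid O)$ satisfies $\mathbb ER_-\le2\Delta$.

An increasing $[0,1]$-valued $f$ is the average over $t\in[0,1]$ of the increasing indicators $\mathbf 1\{f>t\}$. Therefore $R\le R_++R_-$, and $\mathbb ER\le4\Delta$. $\square$

**Proof of Theorem A.** For both shapes, every point of the convex hull of $A_1$ is within $\sqrt d$ of $A_1$: round each coordinate towards a central site. So for large $s$, Theorem 1 applies with $Cr$ in place of $r$.

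In both cases $d-2b-a\ge(d-2)(b-1)\ge b-1$. Hence
$$\mathbb ER\le Cs^{bd}\exp(-cQs^{b-1}).$$
For large $s$ this gives
$$\mathbb ER\le C'e^{-2c'Q}.\tag{6}$$
By Markov's inequality, $\mathcal G=\{o:R(o)\le C'e^{-c'Q}\}$ has probability at least $1-e^{-c'Q}$. Now apply (1) to $(f+M)/(2M)$. $\square$

When $b>1$, the threshold for $s$ does not depend on $u$ or $\varepsilon$, because (6) is trivial for $Q\le1$. When $b=1$, we used $Q\ge C\log s$, as does [AP].

Theorem 2 removes even this condition. For $Q\ge1$ and $\theta=s^{b-1}\ge1$, it gives $\mathbb ER\le C\theta^{d+1}e^{-cQ\theta}\le C'e^{-cQ/2}$.

## 5. Complements

### Proof of Theorem 2

In Lemma 2 the multiplicative error accumulates along the chain. However, the square of $Y=T_xT_y$ is $(T_xT_x)(T_yT_y)$, a product of just two close pairs. We recover $Y$ as a square root, and use the chain only to fix the sign.

We work in the commutative algebra of finite signed measures on records, with unit $1$ and total variation norm $\|\cdot\|$. Fix $0<\delta\le1/2$, and now put $L=\lfloor c_1\delta^2n\rfloor$ with $c_1=c_1(d)$ small. It suffices to prove Proposition 3 with
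$$\Delta=C(r/s)^{d+1}e^{-L/2},$$
since the proof of Theorem 1 then applies unchanged. We may assume $L\ge3$.

**Step 1: products of close pairs.** Let $\|\mu\|_{v,q}$ be the $L^q(P_v)$ norm of the density of $\mu P_v$ with respect to $P_v$. Since $P_{v+v'}=P_vP_{v'}$, the density for a product $\mu\mu'$ is a conditional expectation of a product of two independent densities. Thus
$$\|\mu\mu'\|_{v+v',q}\le\|\mu\|_{v,q}\,\|\mu'\|_{v',q}.\tag{7}$$

Call $U$ *local* if it is a convex combination of $1$ and of measures $T_zT_{z'}$ with $z,z'\in S$ and $|z-z'|\le\ell$. Use (3) with $t=\pm\sqrt{qn}$, together with $|h|^q\le(q/|t|)^qe^{|th|}$. For local $U$ this gives
$$\|1-U\|_{u,q}\le2e^2\sqrt{q/n}\qquad(1\le q\le n/4).$$

Let $Z=1-UU'$ with $U,U'$ local. Writing $Z=(1-U)+(1-U')-(1-U)(1-U')$ and using (7), we get $\|Z\|_{u,q}\le C\sqrt{q/n}$ for $1\le q\le n/8$. Apply this at level $u/j$ with $q=2L/j$, and use (7) again. If $c_1$ is small, then
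$$\|Z^j\|_{u,\,2L/j}\le\big(C\sqrt{2L/n}\big)^j\le(\delta/e)^j\qquad(1\le j\le L).$$
In particular, $\|Z^{L-1}P_u\|\le\delta^2e^{1-L}$. For $F\ge0$, write $\|F\|_2=P_u[F^2]^{1/2}$. Hölder's inequality gives, for $1\le j\le L$,
$$|Z^jP_u[F]|\le\delta^j\,P_u[F]^{1-j/L}\big(e^{-L}\|F\|_2\big)^{j/L}\le\delta\big(P_u[F]+e^{-L}\|F\|_2\big).\tag{8}$$

**Step 2: the square root.** Let $a_j=4^{-j}\binom{2j}j$. We use the classical polynomial approximation to the sign function,
$$\sigma(t)=t\sum_{j=0}^{L-1}a_j(1-t^2)^j.$$
It satisfies $\sigma(1)=1$. Since $(2j+2)a_{j+1}=(2j+1)a_j$, its derivative telescopes:
$$\sigma'(t)=(2L-1)\,a_{L-1}\,(1-t^2)^{L-1}.$$

Take a chain from $x$ to $y$. Let $Y_\tau$ be the piecewise linear path through $1,\ T_xT_{x_0},\dots,T_xT_{x_k}=Y$. Its length in $\|\cdot\|$ is at most $2(k+1)$.

Every $Y_\tau^2$ is a product of two local measures. On the first segment, $Y_\tau$ itself is local. On the others, $Y_\tau^2=T_x^2W^2$, where $W$ is a mixture of $T_{x_i}$ and $T_{x_{i+1}}$. Integrating $\sigma'$ along the path and using Step 1 gives
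$$\|(\sigma(Y)-1)P_u\|\le CkL\delta^2e^{-L}.$$
Since $\|Y\|=1$, the same bound holds for $\|(Y\sigma(Y)-Y)P_u\|$.

With $Z=1-Y^2$, we have
$$Y\sigma(Y)=(1-Z)\sum_{j<L}a_jZ^j=1-\sum_{j=1}^Lb_jZ^j.$$
Here $b_j\ge0$ and $\sum_j b_j=1$, because the $a_j$ decrease from $a_0=1$. So (8) yields, for $0\le F\le1$,
$$\big|T_xT_yP_u[F]-P_u[F]\big|\le\delta P_u[F]+\delta e^{-L}\|F\|_2+CkL\delta^2e^{-L},\tag{9}$$
where $k\le Cr/s$.

**Step 3: interpolation.** Let $m=\sum_\gamma p(\gamma)$. After reaching $A_1$, a walk needs on average at least $\ell^2$ steps to leave $K$, because $|X_i-X_0|^2-i$ is a martingale. By (2), the mean total time that $\omega$ spends in $K$ is $u|K|$. Hence $m\ell^2\le|K|$, and
$$\delta^2um\le CL(r/s)^d.$$

In the proof of Proposition 3, the multiplicities $M_\gamma$ of the soup are independent Poisson variables with means $\lambda_\gamma=(1-t)vp(\gamma)$. For a fixed record, $\operatorname{Cov}(f(I_t,O),M_\gamma)=\lambda_\gamma F_{t,\gamma}$. Bessel's inequality therefore gives $\sum_\gamma\lambda_\gamma F_{t,\gamma}^2\le1$. By Cauchy–Schwarz,
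$$\sum_\gamma p(\gamma)\|F_{t,\gamma}\|_2\le\sqrt{\frac m{(1-t)v}}.$$
Insert (9) into (5) and integrate over $t$. The error in Proposition 3 is at most
$$Ce^{-L}\Big(\sqrt{\delta^2um}+\frac rs\,L\,\delta^2um\Big)\le C(r/s)^{d+1}L^2e^{-L}\le C(r/s)^{d+1}e^{-L/2}.\qquad\square$$

### Large sprinkling

The companion result [AP, Theorem 2.2] is the upper bound of Theorem A with level $u+u'$ and $Q=u's^a$, for $u'>u$ and large $s$. It follows from the same argument, with a threshold for $s$ that depends on $u$ and $u'$. If $b>1$, or if $u'/u$ is at most a constant, apply Theorem 1 with $\varepsilon=1/2$.

In the remaining case $b=1$, so chains have bounded length. Then (4) and Harnack give $T_y\le C_1T_x$ for all $x,y\in S$. We may assume $\lambda:=u'/(2C_1u)\ge4$ and $n\ge2$. Taking $t=n/2$ in (3) gives $\mathbb E(N-\lambda)_+\le e^{-\lambda n/4}$. So Lemma 1 with $x'=x$ yields, for $F\ge0$,
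$$T_xT_yP_u[F]\le\frac{u'}{2u}P_u[F]+Ce^{-cu's^{d-2}}\sup F.$$
Use this in (5) with $v=u'/2$ to bound $I^u$ by $J^{u'/2}$. Proposition 3 at level $u'$ with $\delta=1/2$ bounds $J^{u'/2}$ by $I^{u'}$. Both errors are at most $C|A_1|e^{-cu's^{d-2}}$, and we conclude as in Section 4.

## References

[AP] C. Alves and S. Popov, *Conditional decoupling of random interlacements*, ALEA 15 (2018); arXiv:1508.03405.

[B] A. D. Barbour, *Stein's method and Poisson process convergence*, J. Appl. Probab. 25A (1988), 175–184.

[Co] O. Collin, *Random interlacements on transient weighted graphs: 0-1 laws and FKG inequality*, arXiv:2603.10896.

[DPR] A. Drewitz, A. Prévost and P.-F. Rodriguez, *Geometry of Gaussian free field sign clusters and random interlacements*, arXiv:1811.05970.

[DR] C. Dwork and A. Roth, *The algorithmic foundations of differential privacy*, Found. Trends Theor. Comput. Sci. 9 (2014), 211–407.

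[DV] L. Decreusefond and A. Vasseur, *Stein's method and Papangelou intensity for Poisson or Cox process approximation*, arXiv:1807.02453.

[L] G. F. Lawler, *Intersections of Random Walks*, Birkhäuser, 1991.

[LP] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[PT] S. Popov and A. Teixeira, *Soft local times and decoupling of random interlacements*, J. Eur. Math. Soc. 17 (2015), 2545–2593.

[S] A.-S. Sznitman, *Vacant set of random interlacements and percolation*, Ann. of Math. 171 (2010), 2039–2087.
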